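\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dehn}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{Dissecting Polyhedra into Few Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every polyhedron with $n$ edges can be cut into finitely many polyhedral pieces and reassembled into $O(n\log n)$ tetrahedra. Without reassembly, $\Omega(n^2)$ tetrahedra may be needed. If the polyhedron fills at least an inverse polynomial fraction of its convex hull, the bound improves to $O(n)$, which is optimal. It follows that, in every scissors congruence class, the minimum number of edges and the minimum number of tetrahedra agree to within a logarithmic factor. This answers a question of Eppstein up to that factor.
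\end{abstract}

\section{Introduction}

A polygon with $n$ sides can be partitioned into $O(n)$ triangles. The corresponding statement in three dimensions is false. By cutting thin notches into a box, Chazelle~\cite{Cha} constructed polyhedra with $n$ edges for which every partition into convex pieces has $\Omega(n^2)$ pieces. Quadratically many tetrahedra also suffice~\cite{Cha,ChaPal}, so the worst case for partitions is settled.

Much less is known about \emph{dissection}, in which the pieces may be moved and glued back together, and only the tetrahedra formed at the end are counted. Two polyhedra that can be dissected into each other are \emph{scissors congruent}. By theorems of Dehn~\cite{Deh} and Sydler~\cite{Syd}, this happens exactly when they have the same volume and the same Dehn invariant. These theorems do not say how simple a member of a given scissors congruence class can be.

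Eppstein~\cite{Epp} solved a planar version of this problem. He showed that, for axis-parallel cuts and translations, the fewest rectangles obtainable from an orthogonal polygon is the rank of a planar Dehn invariant. For polyhedra he considered two measures: the fewest edges in a single scissors congruent polyhedron, and the fewest tetrahedra in a scissors congruent disjoint union. He left open whether they are within constant factors of each other, pointing out that the lower bounds for partitions might not survive reassembly. We know of no earlier general bound for the second measure in terms of the first, beyond the quadratic one that comes from partitions.

The difficulty is volume. By coning from a vertex, one can write a polyhedron as a signed sum of $O(n)$ tetrahedra, and the signs are easy to remove. This gives $O(n)$ tetrahedra with the correct Dehn invariant, but their volume can exceed that of the polyhedron by an arbitrarily large factor. Missing volume can be supplied by a prism, whereas excess volume cannot simply be thrown away. Replacing a tetrahedron by $N$ copies scaled by $1/N$ preserves its Dehn invariant, but only divides its volume by $N^2$.

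\subsection{New results}

Our main result is that the quadratic lower bound does not survive: every polyhedron with $n$ edges can be dissected into $O(n\log n)$ tetrahedra (Theorem~\ref{thm:main}). There is no restriction on its genus, its coordinates, or its aspect ratio. If it fills an $n^{-O(1)}$ fraction of its convex hull, then $O(n)$ tetrahedra suffice, and this is best possible (Theorem~\ref{thm:linear}). This case includes Chazelle's examples and all polyhedra with polynomially bounded integer coordinates. In general, Eppstein's two measures agree to within a logarithmic factor (Corollary~\ref{cor:edges}). We have not been able to remove that factor for all polyhedra.

The proof has two parts. The first shows that Dehn invariants can be squeezed into small volumes cheaply. The invariant of any tetrahedron is also the invariant of a bounded number of tetrahedra with half the total \emph{linear} size (Lemma~\ref{lem:halve}). Scaled copies cannot achieve this, as they leave the total linear size unchanged. By sharing work among many tetrahedra, we can then reduce volume by any polynomial factor (Lemma~\ref{lem:batch}). This already gives the linear bound. The second part deals with polyhedra that are too thin for a polynomial factor to be enough. We sweep a plane across the polyhedron and express its Dehn invariant through the polygons formed by the velocities of the vertices of the cross-sections. Although these polygons may have quadratic total complexity, they are all signed sums of a common set of $O(n\log n)$ trapezoids.

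We use the orthoschemes from the proofs of Sydler~\cite{Syd} and Jessen~\cite{Jes}, and Jessen's observation that they are related to derivations of the real numbers. Our version of this relation is quantitative, and relies on the stability theorem of Hyers~\cite{Hye}; for related stability results on derivations see~\cite{BorGse}. The decomposition into heavy and light clusters in Section~\ref{sec:trapezoids} is a standard device from data structures~\cite{SleTar}.

\section{The size of a Dehn invariant}

A \emph{polyhedron} is a compact region of $\R^3$ bounded by finitely many disjoint closed surfaces made of planar polygons, which may have holes. Each edge belongs to two faces. If there are $n$ edges, the faces can be divided into $O(n)$ triangles. The \emph{Dehn invariant} of a polyhedron $P$ with edge lengths $|e|$ and dihedral angles $\theta_e$ is
\[
\dehn(P)=\sum_e |e|\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q).
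\]
This tensor product is a real vector space, with scalars acting on the first factor, and $\dehn(cP)=c\,\dehn(P)$ for $c>0$. The invariant is additive under partitions, so it extends linearly to linear combinations of indicator functions of polyhedra. We always ignore sets of measure zero in such combinations. Prisms, including oblique ones, have invariant zero.

An \emph{orthoscheme} is the convex hull of a path of three mutually perpendicular segments, its \emph{legs}. We use three known results.
\begin{itemize}
\item Polyhedra with equal volumes and equal Dehn invariants can be dissected into each other (Sydler~\cite{Syd,Jes}).
\item Every tetrahedron can be partitioned into at most twelve orthoschemes (Lenhard~\cite{Len}).
\item If $\varphi:\R\to\R$ and $\varphi(x+y)-\varphi(x)-\varphi(y)$ is bounded, then $\psi(x)=\lim_j 2^{-j}\varphi(2^jx)$ exists and is additive, and $\varphi-\psi$ is bounded (Hyers~\cite{Hye}).
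\end{itemize}

\begin{definition}
For a tetrahedron $T$, let $\size(T)=\vol(T)^{1/3}$. A \emph{term} is an expression $c\,\dehn(T)$ with $c\in\R$, and its size is $|c|\size(T)$. For a tensor $\xi$, let $\|\xi\|_k$ be the infimum of the total size of a list of at most $k$ terms with sum $\xi$. We write $E(r)$ for any sum of $O(1)$ terms with total size $O(r)$, where both constants are absolute.
\end{definition}

By scaling its tetrahedron, we can give any nonzero term the coefficient $\pm1$ without changing its size. We will often \emph{collect} terms: if the same tensor $E(r)$ occurs many times in a sum, with coefficients $c_i$, then these occurrences together are $E(r\sum|c_i|)$, and so need only $O(1)$ terms.

\begin{lemma}
\label{lem:realize}
If $\|\dehn(P)\|_k<\frac12\vol(P)^{1/3}$, then $P$ can be dissected into at most $2k+3$ tetrahedra.
\end{lemma}

\begin{proof}
Write $\dehn(P)=\sum\pm\dehn(T_i)$ with at most $k$ terms and with $\sum\vol(T_i)\le(\sum\size(T_i))^3<\frac18\vol(P)$. Every tetrahedron $T$ can be completed to a triangular prism by two tetrahedra $T'$ and $T''$ of the same volume, so $-\dehn(T)=\dehn(T')+\dehn(T'')$. Replacing the negative terms in this way gives at most $2k$ tetrahedra, with invariant $\dehn(P)$ and volume less than $\vol(P)$. Make up the missing volume with a triangular prism, split into three tetrahedra, and apply Sydler's theorem.
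\end{proof}

\begin{lemma}
\label{lem:perturb}
Let $\varepsilon$ be at most a sufficiently small constant, and form $T'$ from a tetrahedron $T$ by moving each vertex by a vector in $\varepsilon(T-T)$. Then $\dehn(T')-\dehn(T)=E(\varepsilon^{1/3}\size(T))$. The terms can be taken with coefficients $\pm1$ and with tetrahedra in the convex hull of $T\cup T'$.
\end{lemma}

\begin{proof}
Move one vertex at a time. The four current vertices and the new position span five oriented tetrahedra, whose signed indicator functions have alternating sum zero. Two are the tetrahedra before and after the move, which have the same orientation. Each of the other three has one edge in $\varepsilon(T-T)$ and all edges in $O(1)(T-T)$, and so has volume $O(\varepsilon\vol(T))$.
\end{proof}

\section{An approximate derivation}

\begin{definition}
For $a=\sin^2\alpha\in[0,1]$, let $\partial(a)=\sin\alpha\cos\alpha\otimes\alpha$. This does not depend on the choice of the real number $\alpha$. For $a>0$, let $\lambda(a)=\partial(a)/a=\cot\alpha\otimes\alpha$. Whenever all arguments lie in $[0,1]$, let
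\[
M(a,b)=\partial(ab)-a\,\partial(b)-b\,\partial(a),\qquad S(a,b)=\partial(a+b)-\partial(a)-\partial(b).
\]
\end{definition}

Thus $M$ and $S$ measure the failure of $\partial$ to obey the product and sum rules. We have $\partial(0)=\partial(1)=0$ and $\partial(1-a)=-\partial(a)$, from which
\begin{equation}
\label{eq:flip}
M(a,b)+M(a,1-b)=-S(ab,a-ab).
\end{equation}
Also, when $x+y+z=1$, the value $S(x,y)=-\partial(x)-\partial(y)-\partial(z)$ is symmetric in $x$, $y$, and $z$.

For $0<a,b<1$, choose acute angles with $\sin^2\alpha=a$, $\sin^2\beta=b$, and $\sin^2\gamma=ab$. Following Jessen, let $T(a,b)$ be the orthoscheme whose legs, in order, have lengths $\cot\alpha$, $\cot\alpha\cot\beta$, and $\cot\beta$. Every orthoscheme is similar to one of these. The dihedral angles at the first and last legs are $\alpha$ and $\beta$. The edge joining the ends of the path has length $\cot\gamma$ and dihedral angle $\pi/2-\gamma$, and the other three dihedral angles are right. Therefore
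\begin{equation}
\label{eq:ortho}
\dehn(T(a,b))=\lambda(a)+\lambda(b)-\lambda(ab)=-\frac{M(a,b)}{ab},\qquad \vol(T(a,b))=\frac{(1-a)(1-b)}{6ab}.
\end{equation}

\begin{lemma}
\label{lem:rules}
Let $\mu(a,b)=\bigl(a^2b^2(1-a)(1-b)\bigr)^{1/3}\le(ab)^{2/3}$. Then $M(a,b)$ is a single term of size $6^{-1/3}\mu(a,b)$, and $S(a,b)=E\bigl((ab(1-a-b))^{1/3}\bigr)$.
\end{lemma}

\begin{proof}
The first claim restates \eqref{eq:ortho}; in the boundary cases $M(a,b)=0$. For the second, put $c=a+b$ and $t=a/c$. By \eqref{eq:flip}, $S(a,b)=-M(c,t)-M(c,1-t)$, and $\mu(c,t)^3+\mu(c,1-t)^3=ab(1-c)$.
\end{proof}

We need two more exact identities.

\begin{lemma}
\label{lem:mean}
Let $0<e\le g\le1$, $x=\sqrt{eg}$, and $t=\sqrt{e/g}$. Then
\[
\lambda(e)+\lambda(g)-2\lambda(x)=\frac{M(x,t)}{e}-\frac{M(g,t)}{x}=E(e^{-1/3}).
\]
\end{lemma}

\begin{proof}
Since $xt=e$ and $gt=x$, the two fractions equal $\lambda(e)-\lambda(x)-\lambda(t)$ and $\lambda(x)-\lambda(g)-\lambda(t)$. Their sizes are at most $e^{-1/3}$ and $x^{-1/3}$.
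\end{proof}

\begin{lemma}
\label{lem:sum-product}
Let $0\le\gamma<\alpha\le\pi/2$, $y=\sin^2\gamma$, and $x=\sin^2\alpha-y$. Put $g=\sin^2(\alpha+\gamma)$ and $t=\sin(\alpha-\gamma)/\sin(\alpha+\gamma)$. Then $t\le1$, $gt=x$, $xt=\sin^2(\alpha-\gamma)$, $g\le4(x+y)$, and
\[
S(y,x)=\frac{M(x,t)}{2t}-\frac{M(g,t)}{2}.
\]
\end{lemma}

\begin{proof}
The first four claims follow from $x=\sin(\alpha-\gamma)\sin(\alpha+\gamma)$ and $\sin(\alpha-\gamma)\le\sin(\alpha+\gamma)\le2\sin\alpha$. With $e=xt$, the addition formulas give
\begin{align*}
x\bigl(\lambda(e)+\lambda(g)\bigr)
&=\cos(\alpha-\gamma)\sin(\alpha+\gamma)\otimes(\alpha-\gamma)+\sin(\alpha-\gamma)\cos(\alpha+\gamma)\otimes(\alpha+\gamma)\\
&=\sin2\alpha\otimes\alpha-\sin2\gamma\otimes\gamma=2\partial(x+y)-2\partial(y).
\end{align*}
Thus $S(y,x)=\frac x2\bigl(\lambda(e)+\lambda(g)-2\lambda(x)\bigr)$, and Lemma~\ref{lem:mean} applies.
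\end{proof}

\section{Shrinking tetrahedra}

We begin with nearly degenerate orthoschemes, which can be shrunk by repeatedly doubling a small angle.

\begin{lemma}
\label{lem:double}
If $k\ge1$ is an integer and $x\le4^{-k}$, then $\|M(x,y)\|_{O(k)}=O\bigl(2^{-k/2}(xy)^{2/3}\bigr)$.
\end{lemma}

\begin{proof}
The double angle formulas give $\partial(4x-4x^2)=4(1-2x)\partial(x)$. For $x\le\frac14$, Lemma~\ref{lem:rules} gives
\[
\partial(4x)=\partial(4x-4x^2)+\partial(4x^2)+E(x),\qquad \partial(4x^2)=4x\,\partial(x)+x\,\partial(4x)+E(x).
\]
Combining these and dividing by $1-x$, we find $\partial(4x)=4\partial(x)+E(x)$. Hence
\[
M(4x,y)-4M(x,y)=\bigl(\partial(4xy)-4\partial(xy)\bigr)-y\bigl(\partial(4x)-4\partial(x)\bigr)=E(xy).
\]
After $k$ applications, $M(x,y)$ is the sum of $4^{-k}M(4^kx,y)$ and $k$ tensors $E(xy)$. Each of these $k+1$ summands is $E\bigl(4^{-k/3}(xy)^{2/3}\bigr)$, and $k4^{-k/3}=O(2^{-k/2})$.
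\end{proof}

For an orthoscheme $T$ similar to $T(a,b)$, let $\delta(T)=\min\{a,b,1-a,1-b\}$.

\begin{lemma}
\label{lem:thin}
If $k\ge1$ is an integer and $\delta(T)\le16^{-k}$, then $\|\dehn(T)\|_{O(k)}=O\bigl(2^{-k/2}\size(T)\bigr)$.
\end{lemma}

\begin{proof}
Let $\mu=\mu(a,b)$. By \eqref{eq:ortho}, we must show that $\|M(a,b)\|_{O(k)}=O(2^{-k/2}\mu)$. If $b>\frac12$, use \eqref{eq:flip} to replace $b$ by $1-b$. This does not increase $\mu(a,b)$. It introduces a value of $S$ whose associated triple $(ab,\,a-ab,\,1-a)$ has product at most $2\mu^3$ and smallest member at most $\delta(T)$. Do the same for $a$. The remaining value of $M$ has both arguments at most $\frac12$, so the $\frac23$ power of their product is $O(\mu)$, and Lemma~\ref{lem:double} gives the required bound for it.

By symmetry, each of the at most two values of $S$ can be written as $S(y,x)$ with $x\le y\le1-x-y$. Then $x\le16^{-k}$ and $xy=O(\mu^3)$. Apply Lemma~\ref{lem:sum-product}. Because $gt=x$, each of $M(x,t)$ and $M(g,t)$ has an argument that is at most $4^{-k}$. Moreover $(xt)^{2/3}/t=(xg)^{1/3}$ and $(gt)^{2/3}=x^{2/3}$ are both $O((xy)^{1/3})=O(\mu)$. Two more applications of Lemma~\ref{lem:double} finish the proof.
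\end{proof}

For the remaining shapes we use duality.

\begin{lemma}
\label{lem:halve}
There is a constant $\kappa$ such that $\|\dehn(T)\|_\kappa<\frac12\size(T)$ for every tetrahedron $T$.
\end{lemma}

\begin{proof}
The function $\|\xi\|=\inf_k\|\xi\|_k$ is a seminorm on the span of the Dehn invariants of tetrahedra. We first show that it vanishes on every $M(a,b)$. By the Hahn--Banach theorem, it suffices to show that $f(M(a,b))=0$ for every real linear functional $f$ on this span with $|f(\xi)|\le\|\xi\|$. Extend $f$ linearly to all tensors. Let $\varphi(a)=f(\partial(a))$, and extend $\varphi$ from $[0,1]$ to $\R$ with period one.

For $x,h\in[0,1]$, the difference $\varphi(x+h)-\varphi(x)-\varphi(h)$ equals $f(S(x,h))$ if $x+h\le1$, and $-f(S(1-x,1-h))$ otherwise. In both cases it is $O(h^{1/3})$ by Lemma~\ref{lem:rules}. Hyers's theorem gives $\varphi=\psi+r$, where $\psi$ is additive, $\psi(1)=0$, and $r$ is bounded. For all real $x$ and all $h\in[0,1]$,
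\[
r(x+h)-r(x)-r(h)=O(h^{1/3}).
\]
Taking $x=h$ shows that $\limsup_{h\downarrow0}|r(h)|$ is at most half of itself, and so is zero. Therefore $r$ is uniformly continuous.

The function $\psi(xy)-x\psi(y)-y\psi(x)$ is additive in each variable. It is bounded on $[0,1]^2$, because $f(M(x,y))$ and $r$ are bounded. An additive function that is bounded on an interval is linear, and this one vanishes at $x=1$, so it vanishes identically. Thus $\psi$ is a derivation of $\R$, and in particular it vanishes on the algebraic numbers. If $\alpha$ is a rational multiple of $\pi$, then $a=\sin^2\alpha$ is algebraic and $\partial(a)=0$, so $r(a)=0$. These numbers are dense in $[0,1]$. Hence $\varphi=\psi$ on $[0,1]$, and $f(M(a,b))=0$ as claimed.

Next we show that the invariant of any orthoscheme $T$ is a sum of boundedly many terms with total size less than $\size(T)/24$. Lemma~\ref{lem:thin}, for a large constant $k$, shows this when $\delta(T)\le16^{-k}$. The other shapes lie in a compact set of pairs $(a,b)$. For each shape in this set, the vanishing of the seminorm gives a finite list of terms with total size less than $\size(T)/48$. By Lemma~\ref{lem:perturb}, adding $O(1)$ terms to this list handles all shapes in a neighborhood. Finitely many such neighborhoods cover the set. The result for general tetrahedra now follows from Lenhard's theorem.
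\end{proof}

Iterating this lemma shrinks the size by any factor $B$, at the price of $B^{O(1)}$ terms. The next lemma avoids paying this price separately for each tetrahedron. Its implied constants may depend on $C$ and on the constants in its hypotheses.

\begin{lemma}
\label{lem:batch}
Fix $C>0$. Let $\xi=\sum\pm\dehn(T_i)$ be a sum of $O(N)$ terms with total size $O(r)$. Suppose that all but $O(N/\log N)$ of the $T_i$ are congruent to subsets of a rectangular box $H$ of volume $O(r^3)$. Then $\|\xi\|_{O(N)}=O(N^{-C}r)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Define $B$ by $B^{2+\log_2\kappa}=\sqrt N$. We maintain a list of $O(N)$ \emph{boxed} terms, whose tetrahedra fit into a constant multiple of $H$, and $O(N/\log N)$ \emph{loose} terms. A round consists of four steps.

First, partition each tetrahedron into at most twelve orthoschemes.

Second, set aside the boxed orthoschemes of size at most $N^{-C-1}r$. Also set aside the loose orthoschemes with $\delta(T)\le16^{-k}$, where $k=\lceil2C\log_2N\rceil$, after applying Lemma~\ref{lem:thin} to them. In all, we set aside $O(N)$ terms with total size $O(N^{-C}r)$.

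Third, round the shapes that remain. For a loose orthoscheme, the ratios of the legs are at most $N^{O(1)}$. Consider a boxed orthoscheme $T$ with legs $l_1\ge l_2\ge l_3$, and let $H$ have sides $H_1\ge H_2\ge H_3$. Since $T-T$ contains an $i$-dimensional ball of radius $l_i/\sqrt3$, we have $l_i=O(H_i)$. Since $l_1l_2l_3\ge N^{-O(1)}H_1H_2H_3$, each $l_i$ is within a factor $N^{O(1)}$ of $H_i$. Now lengthen the first and last legs of every orthoscheme until their ratios to its middle leg are integer powers of $1+1/B$. Only $O(B^2\log^2N)$ shapes can result. By Lemma~\ref{lem:perturb}, rounding $T$ introduces an error $E(B^{-1/3}\size(T))$. Put these error terms on the next list, as boxed or loose according to the status of $T$.

Fourth, collect the rounded orthoschemes of each shape into a single term, and apply Lemma~\ref{lem:halve} to it recursively, to depth $\lceil\log_2B\rceil$. This divides the total size by at least $B$ and produces $O(\sqrt N\log^2N)$ terms in all. Put them on the next list as loose terms.

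The new list has the same form as the old one, with larger constants, and its total size has been multiplied by $O(B^{-1/3})$. As $B$ is a fixed positive power of $N$, a bounded number of rounds reduces the total size to $O(N^{-C}r)$.
\end{proof}

\section{Needles}

Lemma~\ref{lem:batch} charges a logarithmic number of terms for each loose tetrahedron. To keep the number of loose tetrahedra linear, we will merge needle-shaped ones. We show here that, up to a small error, the Dehn invariant of a needle of unit length is an additive function of the solid angle at its tip.

\begin{definition}
For $0<\omega\le1$, let
\[
\Psi(\omega)=\frac{M(\sin\omega,\sin\omega)}{\sin\omega}=\cos\omega\otimes\omega-2\partial(\sin\omega).
\]
Let $\Psi(0)=0$ and $\Psi(-\omega)=-\Psi(\omega)$. By Lemma~\ref{lem:rules}, $\Psi(\omega)=E(|\omega|^{1/3})$.
\end{definition}

\begin{lemma}
\label{lem:additive}
If $|\omega|,|\omega'|\le\eta\le\frac14$, then $\Psi(\omega+\omega')-\Psi(\omega)-\Psi(\omega')=E(\eta^{2/3})$.
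\end{lemma}

\begin{proof}
The left side is symmetric in $\omega$, $\omega'$, and $-\omega-\omega'$, and changes sign when all three do. So we may assume that $\omega,\omega'>0$ and $\omega+\omega'\le2\eta$. Write $s,c$ and $s',c'$ for their sines and cosines. From $\partial(c^2)=-sc\otimes\omega$ and $M(c,c)=E(1)$ we obtain $2\partial(c)=-s\otimes\omega+E(1)$, and similarly for $c'$. By Lemma~\ref{lem:rules},
\begin{align*}
2\partial(sc'+s'c)&=2s\,\partial(c')+2c'\partial(s)+2s'\partial(c)+2c\,\partial(s')+E(\eta^{2/3})\\
&=(cc'-ss')\otimes(\omega+\omega')-c'\Psi(\omega)-c\Psi(\omega')+E(\eta^{2/3}).
\end{align*}
That is, $\Psi(\omega+\omega')=c'\Psi(\omega)+c\Psi(\omega')+E(\eta^{2/3})$. Finally, $c$ and $c'$ are $1-O(\eta^2)$.
\end{proof}

\begin{lemma}
\label{lem:needle}
Let $\varepsilon$ be at most a sufficiently small constant. Let $T$ have one vertex at the origin, with solid angle $\omega$, and three vertices within distance $\varepsilon$ of a common unit vector. Then $\dehn(T)=\Psi(\omega)+E((\varepsilon\omega)^{1/3})$.
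\end{lemma}

\begin{proof}
We have $\vol(T)=\Theta(\omega)$ and $\omega=O(\varepsilon^2)$. The rays through $T$ form a small spherical triangle. In such a triangle a non-acute angle must face the longest side, so the altitude to that side cuts it into two right triangles. By Lemma~\ref{lem:additive}, it suffices to treat each of the corresponding parts of $T$.

Assume therefore that the spherical triangle is right. Its smallest angle $\alpha$ is at most $\pi/3$. Slide the three far vertices of $T$ along their rays onto the plane tangent to the unit sphere at the vertex of this angle. By Lemma~\ref{lem:perturb}, this changes the invariant by $E((\varepsilon\omega)^{1/3})$. The result is an orthoscheme $T'$ with legs $1$, $p$, and $p\tan\alpha$, where $p=O(\varepsilon)$.

Put $a=\sin^2\alpha$, $b=1/(1+p^2)$, and $x=a(1-b)$. Then $T'$ is $T(a,b)$ scaled by $\tan\alpha$. Its dihedral angles at the origin are $\alpha$, $\pi/2$, and $\pi/2-\gamma$, where $\sin^2\gamma=ab$, so $\omega=\alpha-\gamma$. Equations \eqref{eq:flip} and \eqref{eq:ortho} and Lemma~\ref{lem:sum-product} give
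\[
\dehn(T')=\frac{\tan\alpha}{ab}\left(\frac{M(x,t)}{2t}-\frac{M(g,t)}2+M(a,1-b)\right).
\]
Here $\omega=\Theta(\alpha p^2)$, $x=\Theta(\alpha^2p^2)$, $t=\Theta(p^2)$, $gt=x$, and $xt=\sin^2\omega$. The last two summands contribute $E(x^{2/3}/\alpha)=E((p^2\omega)^{1/3})$. The coefficient of $M(x,t)$ is
\[
\frac{\tan\alpha\,\sin(\alpha+\gamma)}{2ab\sin\omega}=\frac{1+O(p^2)}{\sin\omega},
\]
and $M(x,t)/\sin\omega=E(\omega^{1/3})$. Thus $\dehn(T')=M(x,t)/\sin\omega+E((p^2\omega)^{1/3})$. Finally, by Lemma~\ref{lem:mean},
\[
\Psi(\omega)-\frac{M(x,t)}{\sin\omega}=\sin\omega\,\bigl(\lambda(x)+\lambda(t)-2\lambda(\sin\omega)\bigr)=E\bigl(\omega\min\{x,t\}^{-1/3}\bigr).
\]
Because $\min\{x,t\}=\sin^2\omega/\max\{x,t\}=\Omega(\omega^2/p^2)$, this is also $E((p^2\omega)^{1/3})$.
\end{proof}

\section{Velocity polygons}
\label{sec:velocity}

Fix a polyhedron $P$ of unit volume and triangulate its faces. A \emph{flag} is a pair consisting of one of these triangles and one of its edges. Let $N$ be the number of flags; by subdividing further we may assume that it exceeds any given constant. We write $\poly$ for a quantity bounded by $N^c$, for an absolute constant $c$ that may vary from one use to the next.

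Choose the $z$-axis so that each edge $e$ is parallel to a vector $(u_e,1)$, with $u_e\in\R^2$ and $|u_e|\le2N$. A random axis fails for each edge with probability at most $1/(2N)$, so this is possible. We call $u_e$ the \emph{velocity} of $e$. By the same argument, we can choose the $x$-axis so that all pairs of velocities satisfy
\begin{equation}
\label{eq:generic}
|u-u'|\le N^2|x(u)-x(u')|.
\end{equation}
The velocities of the three edges of a triangle $f$ are distinct and lie on a line $\ell_f$, whose slope is at most $N^2$ in absolute value. We regard non-vertical lines as functions of $x$. Let $R(x_0,\ell)$ be the indicator function of $\{(x,y): x>x_0,\ y<\ell(x)\}$.

\begin{definition}
For a flag $i=(f,e)$, let $x_i=x(u_e)$ and $\ell_i=\ell_f$. For an integer vector $v$ indexed by the flags, let $Q(v)=\sum_iv(i)R(x_i,\ell_i)$. The \emph{area} of $v$ is $\int|Q(v)|$, which may be infinite.
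\end{definition}

Horizontal planes through the vertices divide $P$ into at most $N$ slabs. Let $L_I$ be the thickness of slab $I$, and direct the boundary of each cross-section in it with $P$ on the left. Each triangle that crosses $I$ contributes a segment running from one of its edges, $e$, to another, $e'$. Replacing it by the segment from $u_e$ to $u_{e'}$ produces a system of closed polygonal curves, possibly self-crossing. We call this the \emph{velocity polygon} of $I$.

The winding number of the velocity polygon is the sum of $R(x(u_{e'}),\ell_f)-R(x(u_e),\ell_f)$ over its sides. We write this as $Q(v_I)$, where $v_I(i)=\pm1$ if the edge of flag $i$ crosses $I$, and $v_I(i)=0$ otherwise. The sign depends only on the flag: it is determined by whether the edge points up or down in the oriented boundary of its triangle.

For a polygon $F$ in the plane, let $\Phi(F)$ be the Dehn invariant of the pyramid with apex at the origin and base $F\times\{1\}$. Extend $\Phi$ linearly to combinations of indicator functions of polygons.

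\begin{lemma}
\label{lem:sweep}
$\dehn(P)=\sum_IL_I\,\Phi(Q(v_I))$.
\end{lemma}

\begin{proof}
For each family of parallel lines choose a unit direction vector $w$ and a reference plane parallel to it. For any plane $\Pi$ parallel to $w$, let $\theta(w,\Pi)$ be the angle of rotation about $w$ from the reference plane to $\Pi$, modulo $\pi$. For an oriented polygon $F\subset\Pi$, let $\Gamma(F)$ be the sum of $\langle s,w\rangle\otimes\theta(w,\Pi)$ over its side vectors $s$, where $w$ is the chosen vector parallel to $s$. This is additive in $F$. The two faces at an edge of a polyhedron traverse it in opposite directions, so the sum of $\Gamma$ over the oriented boundary equals the Dehn invariant, for the appropriate sense of rotation. By linearity, the same holds for signed sums of polyhedra.

Observe that $\Gamma(F)$ depends only on the direction of $\Pi$ and on the sum of the side vectors in each parallel family. We compare $P\cap I$ with the pyramid over $Q(v_I)$, scaled by $L_I$. A triangle crossing $I$ contributes to $P\cap I$ a face with sides $L_I(u_{e'},1)$ and $-L_I(u_e,1)$, and with horizontal sides that sum to $L_I(u_e-u_{e'},0)$. These are the three sides of the corresponding face of the pyramid. In the top and bottom of $P\cap I$, the two sides contributed by the same triangle sum to $L_I(u_{e'}-u_e,0)$, the corresponding side of the base of the pyramid. Hence $\dehn(P\cap I)=L_I\Phi(Q(v_I))$.
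\end{proof}

\begin{lemma}
\label{lem:area}
The area of $v_I$ is at most $\poly/L_I^3$.
\end{lemma}

\begin{proof}
The $x$-coordinates of the edges crossing $I$ are affine functions of $z$. Their order is therefore constant within some thinner slab, of thickness $L=L_I/N^2$. Cut each cross-section of this slab by lines parallel to the $y$-axis through all of its vertices. This produces trapezoids with a fixed combinatorial structure. The width $w$ and the parallel sides $h_1,h_2$ of a trapezoid are nonnegative affine functions of $z$. On the middle half of the slab, each is at least $L/4$ times the absolute value of its derivative. So the trapezoid sweeps out a volume of at least $L^3|w'|(|h_1'|+|h_2'|)/64$.

Suppose the trapezoid has its left and right sides at the $x$-coordinates of edges $e$ and $e'$, and its upper and lower sides on triangles $f$ and $f'$. Associate with it the function
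\[
R(x(u_e),\ell_f)-R(x(u_{e'}),\ell_f)-R(x(u_e),\ell_{f'})+R(x(u_{e'}),\ell_{f'}).
\]
This is a possibly self-crossing trapezoid with width $|w'|$ and parallel sides $|h_1'|$ and $|h_2'|$, so the integral of its absolute value is at most $32/L^3$ times the swept volume. The sum of these functions telescopes along each triangle to $Q(v_I)$, and the swept volumes sum to at most one.
\end{proof}

\section{Shared trapezoids}
\label{sec:trapezoids}

We now construct one small set of trapezoids from which all the velocity polygons can be built, in such a way that a polygon of small area uses only trapezoids of small area. The starting point is that, in a vector of small area, lines must cancel against nearby lines.

\begin{lemma}
\label{lem:cancel}
Let $v$ have area at most $A<\infty$. Let $J\subset Y$ be intervals, with no $x_i$ interior to $J$. Form a graph on the flags by joining $i$ and $j$ when $\max_Y|\ell_i-\ell_j|\le4N^4A|Y|/|J|^2$. In each component of this graph, the entries $v(i)$ with $x_i\le\min J$ sum to zero.
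\end{lemma}

\begin{proof}
Choose an open subinterval $J'\subset J$ of length $|J|/N^2$ over which no two distinct lines cross. Over $J'$, only the flags with $x_i\le\min J$ contribute to $Q(v)$. This function is an integer constant on each strip between consecutive lines of these flags, and is zero on the two unbounded regions. The strips on which it vanishes separate these flags into groups with sum zero. Two consecutive lines in a group bound a strip of area at most $A$. They differ by at most $2A/|J'|$ on $J'$, and hence by at most $4A|Y|/|J'|^2$ on $Y$. So each group lies within one component.
\end{proof}

Let $X=[-2N-1,2N+1]$, and let $\sigma=N^{-C_0}$ for a large constant $C_0$. The exponents hidden by $\poly$ will never depend on $C_0$.

Sort the flags by $x_i$, and cut the sorted list into \emph{cells} at every gap of length at least $\sigma$. Split each cell recursively into \emph{clusters}, always at a largest gap, until all flags in a cluster have the same $x$-coordinate. At each split, call a part with at most half of the flags \emph{light} and the other part \emph{heavy}. A flag belongs to at most $\log_2N$ light clusters. The \emph{anchor} $x(K)$ of an unsplit cluster or cell is its common $x$-coordinate; for one that is split, it is the anchor of the heavy part. We attach three more pieces of data to each light cluster and to each cell.
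\begin{itemize}
\item For a light cluster $K$, let $w_K$ be the length of the gap at which its parent was split, and let $x'(K)$ be the anchor of the parent. Let $X_K$ be the $x$-range of the parent, extended by $w_K$ at both ends. Then $|X_K|\le(N+2)w_K$.
\item For a cell $K$, let $w_K=\sigma$, $x'(K)=0$, and $X_K=X$.
\end{itemize}
In both cases $X_K\subset X$. The two intervals of length $w_K$ adjoining the $x$-range of $K$ lie in $X_K$ and have no $x_i$ in their interiors.

For each light cluster or cell $K$, choose a rooted minimum spanning tree of its flags, using the distances $\rho_K(i,j)=\max_{X_K}|\ell_i-\ell_j|$. We call the tree edges \emph{links}, to avoid confusion with the edges of $P$. Links in the trees of cells are \emph{coarse}, and links in the trees of light clusters are \emph{fine}. There are at most $N$ coarse links, and a cell with $m$ flags has at most $m\log_2N$ fine links. For a link $\tau$ from flag $i$ to its parent $j$ in the tree of $K$, define
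\begin{align*}
F_\tau&=R(x(K),\ell_i)-R(x'(K),\ell_i)-R(x(K),\ell_j)+R(x'(K),\ell_j),\\
a_\tau&=|X_K|\,\rho_K(i,j).
\end{align*}
The trapezoid $F_\tau$ is a signed sum of at most two triangles, with total area at most $a_\tau$. The flags in the subtree rooted at $i$ are said to be \emph{below} $\tau$, and $v[\tau]$ denotes the sum of the entries of $v$ over these flags.

\begin{lemma}
\label{lem:shared}
If $v$ has area at most $A<\infty$, then $Q(v)=\sum_\tau v[\tau]F_\tau$. Whenever $v[\tau]\ne0$, we have $a_\tau\le\poly\cdot A$ if $\tau$ is fine, and $a_\tau\le\poly\cdot A/\sigma^2$ if $\tau$ is coarse.
\end{lemma}

\begin{proof}
Fix a light cluster or cell $K$. Apply Lemma~\ref{lem:cancel} with $Y=X_K$ to the two adjoining intervals of length $w_K$, and subtract. This shows that each component of the graph meets $K$ in a set on which $v$ sums to zero. In particular $v$ sums to zero on $K$, so
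\[
\sum_{i\in K}v(i)\bigl(R(x(K),\ell_i)-R(x'(K),\ell_i)\bigr)=\sum_{\tau\text{ in the tree of }K}v[\tau]F_\tau.
\]
Summed over $K$, the left side telescopes to $Q(v)-\sum_iv(i)R(0,\ell_i)$. The last sum vanishes: since $Q(v)$ is integrable to the right of all the $x_i$, the entries belonging to each distinct line sum to zero.

If $v[\tau]\ne0$, then some component contains flags of $K$ on both sides of $\tau$. Their distance is at most $4N^5A|X_K|/w_K^2$. A link of a minimum spanning tree is a shortest connection between its two sides, so $a_\tau\le4N^5A(|X_K|/w_K)^2$.
\end{proof}

For $0<\delta\le\sigma$, put two flags $i$ and $j$ into the same \emph{$\delta$-block} if no gap of length at least $\delta$ separates $x_i$ from $x_j$, and if $\ell_i$ and $\ell_j$ are joined by a chain of lines of flags in which consecutive lines differ by at most $\delta$ throughout $X$. The $\delta$-blocks partition each cell, and this partition is refined as $\delta$ decreases.

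\begin{lemma}
\label{lem:blocks}
\textup{(a)} If a $\delta$-block contains both a flag that is below a fine link $\tau$ and a flag that is not, then $a_\tau\le\poly\cdot\delta$. \textup{(b)} If $v$ has area at most $A$, and $\delta^3\ge4N^4|X|A$, then $v$ sums to zero on each $\delta$-block.
\end{lemma}

\begin{proof}
For (a), let $\tau$ be in the tree of $K$. If only one of the two flags is in $K$, a gap of length at least $w_K$ separates them. Then $w_K<\delta$ and $|X_K|\le(N+2)\delta$, while all distances $\rho_K$ are at most $\poly$. If both flags are in $K$, then the length of $\tau$ is at most their distance, which is at most $N\delta$.

For (b), consider a maximal run of flags with no gap of length at least $\delta$. Apply Lemma~\ref{lem:cancel} with $Y=X$ to the two intervals of length $\delta$ adjoining this run, and subtract.
\end{proof}

\section{Assembling the dissection}

We first prove the linear bound, which needs only Lemmas~\ref{lem:realize} and~\ref{lem:batch}.

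\begin{theorem}
\label{thm:linear}
Fix $c>0$. Every polyhedron with at most $n$ edges, whose volume is at least $n^{-c}$ times that of its convex hull, can be dissected into $O(n)$ tetrahedra. Some such polyhedra require $\Omega(n)$ tetrahedra.
\end{theorem}

\begin{proof}
We may assume that $n$ is large and that $\vol(P)=1$. Every convex body lies in a rectangular box whose volume is larger by at most a constant factor, so $P$ lies in a box of volume $O(n^c)$. Coning a triangulation of its boundary from a vertex writes $P$ as a signed sum of $O(n)$ tetrahedra inside this box. Lemma~\ref{lem:batch}, with $N=n$, $r=n^{1+c/3}$, and $C=2+c/3$, gives $\|\dehn(P)\|_{O(n)}=O(1/n)$. Now apply Lemma~\ref{lem:realize}.

For the lower bound, take $k$ orthoschemes $T(a_i,b_i)$, scaled by factors $c_i$, with all $3k$ parameters algebraically independent. Attach them to one face of a very large cube. In the expression \eqref{eq:ortho} for their total invariant, the $3k$ lengths are linearly independent over $\Q$, and so are the $2k$ angles $\alpha_i,\beta_i$ modulo $\pi\Q$. The invariant therefore has rank at least $2k$. As Eppstein~\cite{Epp} observed, each tetrahedron contributes at most six to the rank.
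\end{proof}

The general case rests on the following lemma.

\begin{lemma}
\label{lem:split}
Let $P$ and $N$ be as in Section~\ref{sec:velocity}. Then $\dehn(P)=\xi+\xi'$, where $\|\xi\|_{O(N)}\le N^{O(1)}$ and $\|\xi'\|_{O(N\log N)}<\frac14$.
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if its size is at most $\poly\cdot\sigma^{1/6}$. We will write $\dehn(P)$ as a sum of $O(N\log N)$ negligible terms and $O(N)$ other terms, each of size at most $\poly/\sigma$. The lemma then follows by fixing $C_0$ large enough.

\medskip\noindent\emph{From trapezoids to solid angles.}
By Lemmas~\ref{lem:sweep}, \ref{lem:area}, and~\ref{lem:shared},
\[
\dehn(P)=\sum_\tau c_\tau\Phi(F_\tau),\qquad c_\tau=\sum_IL_I\,v_I[\tau],
\]
where $|c_\tau|a_\tau^{1/3}$ is at most $\poly$ for fine links and at most $\poly/\sigma$ for coarse links. Since $\Phi(F_\tau)=E(a_\tau^{1/3})$, the coarse links contribute $O(N)$ terms of the allowed size.

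Fix a cell with $m$ flags. It remains to write the contribution of its fine links using $O(m\log N)$ negligible terms and $O(m)$ terms of size $\poly$. From now on $\tau$ ranges over these links. Choose one velocity $u$ from the cell, and let $\nu=|(u,1)|\le3N$. By \eqref{eq:generic} and the bound on slopes, each $F_\tau$ lies within distance $\poly\cdot\sigma$ of $u$, and $a_\tau\le\poly\cdot\sigma^2\le\sigma$. Let $\omega_\tau$ be the signed solid angle that $F_\tau\times\{1\}$ subtends at the origin. Solid angle is at most area in this plane, so $|\omega_\tau|\le a_\tau$. Apply Lemma~\ref{lem:needle} to the pyramids over the triangles of $F_\tau$, scaled by $1/\nu$, and combine the results by Lemma~\ref{lem:additive}. This gives
\[
\Phi(F_\tau)=\nu\Psi(\omega_\tau)+E\bigl(\poly\cdot(\sigma a_\tau)^{1/3}\bigr).
\]
Up to $O(m\log N)$ negligible terms, the contribution of the cell is therefore $\nu\sum_\tau c_\tau\Psi(\omega_\tau)$.

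\medskip\noindent\emph{From slabs to sparse vectors.}
Restrict the vectors $v_I$ to the cell. As the sweep proceeds from below $P$ to above $P$, each entry changes twice, by $\pm1$. Making these changes one at a time gives a sequence $v_0,v_1,\dots,v_{2m}$ that begins and ends with zero and includes every restricted vector. Assign each slab to its position $h$ in this sequence. For $0<h<2m$, let $L_h$ be the total thickness assigned to $h$. Rank these indices by $L_h$, breaking ties arbitrarily, and rank $0$ and $2m$ above all others.

For $0<h<2m$, let $p(h)$ be a nearest index of higher rank, and let $d_h=v_h-v_{p(h)}$. Two indices that both have $|h-p(h)|\ge s$ are at least $s$ apart, so there are $O(m/s)$ such indices. Summing over $s$,
\begin{equation}
\label{eq:sparse}
\sum_h\sum_i|d_h(i)|\le\sum_h|h-p(h)|=O(m\log N).
\end{equation}
Each $v_h$ is the sum of the differences $d$ along the chain $h,p(h),p(p(h)),\dots$. Hence $\sum_hL_hv_h=\sum_h\Lambda_hd_h$ with $0\le\Lambda_h\le2mL_h$, and the contribution of the cell becomes
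\begin{equation}
\label{eq:cell}
\nu\sum_h\Lambda_h\sum_\tau d_h[\tau]\,\Psi(\omega_\tau).
\end{equation}
Discard the indices with $\Lambda_h=0$. For the others, each of $v_h$ and $v_{p(h)}$ is either zero or comes from a slab of thickness at least $\Lambda_h/\poly$. By Lemma~\ref{lem:area}, $d_h$ is the restriction to the cell of a vector with area at most $\poly/\Lambda_h^3$. Lemmas~\ref{lem:shared} and~\ref{lem:blocks}(b) now give two facts:
\begin{enumerate}
\item[(i)] If $d_h[\tau]\ne0$, then $a_\tau\le\poly/\Lambda_h^3$.
\item[(ii)] If $\poly/\Lambda_h\le\delta\le\sigma$, for a suitable fixed polynomial, then $d_h$ sums to zero on each $\delta$-block of the cell.
\end{enumerate}

\noindent\emph{Separating the scales.}
For $j\ge0$, let $\sigma_j=\sigma^{(3/2)^j}$. Give a link $\tau$ \emph{level} $j$ if $\sigma_{j+1}<a_\tau\le\sigma_j$. Links with $a_\tau=0$ contribute nothing. Call a pair $(h,j)$ \emph{active} if $\Lambda_h\ge\sigma_j^{-1/6}$ and $d_h[\tau]\ne0$ for some link of level $j$. If $\Lambda_h<\sigma_j^{-1/6}$ and $\tau$ has level $j$, then $\Lambda_h\Psi(\omega_\tau)=E(\sigma^{1/6})$. So, after collecting terms, the inactive pairs contribute to \eqref{eq:cell} one negligible term for each link.

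For an active pair, (i) implies
\begin{equation}
\label{eq:active}
\sigma_j^{-1/6}\le\Lambda_h\le\poly\cdot\sigma_j^{-1/2}\le\sigma_j^{-2/3}.
\end{equation}
For each $h$, this holds for at most four values of $j$. Thus there are $O(m)$ active pairs. For each one, define
\[
\Omega_{h,j}=\sum_{\tau\text{ of level }j}d_h[\tau]\,\omega_\tau.
\]
By (i), $|\Omega_{h,j}|\le\poly/\Lambda_h^3$, so the term $\nu\Lambda_h\Psi(\Omega_{h,j})$ has size at most $\poly$. These will be the $O(m)$ non-negligible terms. To pass to them from \eqref{eq:cell}, we must use Lemma~\ref{lem:additive} once for each addition performed in computing the numbers $\Omega_{h,j}$. We claim that $O(m\log N)$ additions and subtractions suffice to compute all of them.

\medskip\noindent\emph{Counting the additions.}
Say that a $\sigma_{j+2}$-block is \emph{needed at level $j$} if $d_h$ has a nonzero sum on it for some active pair $(h,j)$. Suppose $j\ge5$. Since $(2/3)^5<\frac16-\frac1{30}$, \eqref{eq:active} gives $\sigma_{j-5}\ge\sigma^{-1/30}/\Lambda_h$. By (ii), a block needed at level $j$ is not also a $\sigma_{j-5}$-block. Any given set is a $\sigma_j$-block for a consecutive range of $j$, so it is needed at no more than seven levels $j\ge5$. The nested partitions of the cell have at most $2m$ distinct blocks. Including the levels $j<5$, there are therefore $O(m)$ pairs of a level and a block needed at that level.

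For each level $j$, compute in three stages.
\begin{itemize}
\item For each link of level $j$, sum $\omega_\tau$ over the level-$j$ links on the path from that link to the root of its tree. Working downward from the roots, this takes one addition per link.
\item For each block needed at level $j$, choose a flag in it, and sum $\omega_\tau$ over all level-$j$ links that have this flag below them. This combines at most $\log_2N$ results of the first stage, one for each light cluster containing the flag. By Lemma~\ref{lem:blocks}(a), and because $\sigma_{j+1}>\poly\cdot\sigma_{j+2}$, the set of links in this sum does not depend on the chosen flag.
\item For each active pair $(h,j)$, add the results of the second stage, taking each with multiplicity equal to the sum of $d_h$ on its block. This takes at most $\sum_i|d_h(i)|$ additions and subtractions. Each $\omega_\tau$ of level $j$ receives the net coefficient $d_h[\tau]$, so the result is $\Omega_{h,j}$.
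\end{itemize}
Over all levels, each stage takes $O(m\log N)$ operations, the last by \eqref{eq:sparse}. This proves the claim.

When repeated subexpressions are written out, the expression for $\Omega_{h,j}$ has at most $\poly$ summands, all of level $j$. Every intermediate value therefore has magnitude at most $\poly\cdot\sigma_j$. By Lemma~\ref{lem:additive}, the defect $\Psi(\omega\pm\omega')-\Psi(\omega)\mp\Psi(\omega')$ of each operation at level $j$ is $E(\poly\cdot\sigma_j^{2/3})$. The difference
\[
\Psi(\Omega_{h,j})-\sum_{\tau\text{ of level }j}d_h[\tau]\,\Psi(\omega_\tau)
\]
is a signed sum of at most $\poly$ of these defects. Multiply by $\nu\Lambda_h\le\poly\cdot\sigma_j^{-1/2}$, sum over the active pairs, and collect the occurrences of each defect. Each operation then contributes $E(\poly\cdot\sigma_j^{1/6})$, for a total of $O(m\log N)$ negligible terms.
\end{proof}

\begin{theorem}
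\label{thm:main}
Every polyhedron with $n$ edges can be dissected into $O(n\log n)$ tetrahedra.
\end{theorem}

\begin{proof}
Scale the polyhedron to unit volume and apply Lemma~\ref{lem:split}, with $N=O(n)$. Apply Lemma~\ref{lem:batch} to $\xi$, with $N\lceil\log N\rceil$ in place of $N$. All $O(N)$ terms of $\xi$ may then be loose, so no box is required. For a large enough constant $C$, this gives $\|\xi\|_{O(N\log N)}<\frac14$. Hence $\|\dehn(P)\|_{O(N\log N)}<\frac12$, and Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:edges}
For any polyhedron $P$, let $t$ be the minimum number of tetrahedra into which it can be dissected, and let $s$ be the minimum number of edges of a connected polyhedron into which it can be dissected. Then $s=O(t)$ and $t=O(s\log s)$.
\end{corollary}

\begin{proof}
The second bound is Theorem~\ref{thm:main}. For the first, apply Lemma~\ref{lem:halve} to each of the $t$ tetrahedra, and remove the negative signs as in Lemma~\ref{lem:realize}. This gives $O(t)$ tetrahedra with invariant $\dehn(P)$ and total volume at most $\frac14\vol(P)$. Stand them apart from each other on a rectangular plate, whose thickness is chosen to make up the remaining volume. The result is connected, has $O(t)$ edges, and is scissors congruent to $P$ by Sydler's theorem.
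\end{proof}

\section{Conclusions}

Allowing pieces to be rejoined reduces the worst-case number of tetrahedra for an $n$-edge polyhedron from $\Theta(n^2)$ to between $\Omega(n)$ and $O(n\log n)$. Eppstein's question, in its constant-factor form, remains open. Theorem~\ref{thm:linear} shows that a family of counterexamples could not fill an inverse polynomial fraction of its convex hulls. Our proof incurs the logarithm in three separate places: the doubling of small angles, the shared trapezoids, and the sparse vectors of \eqref{eq:sparse}. A linear bound by this method would have to avoid all three.

The constant $\kappa$ of Lemma~\ref{lem:halve} comes from duality and compactness, and we have not estimated it. An explicit construction would be a first step toward an efficient algorithm for finding the tetrahedra. Because we finish with Sydler's theorem, we also obtain no bound on the number of intermediate pieces.

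Applied to a single tetrahedron, Lemma~\ref{lem:batch} shows that its Dehn invariant can be realized in an $\varepsilon$ fraction of its volume by $(1/\varepsilon)^{o(1)}$ tetrahedra. We do not know whether this number must grow at all as $\varepsilon$ tends to zero. It is also natural to ask how many edges are needed when the result of the dissection is required to be a single convex polyhedron.

\end{document}
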